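\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Systems of Temple class and linear congruences\\ in $P^{n+1}$ for arbitrary $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agafonov and Ferapontov proved that a congruence of lines in $P^4$ whose
developable surfaces are planar pencils is linear. We extend this theorem to
$P^{n+1}$ for every $n$, under a generic condition on the second derivatives of
the fluxes at one point. It suffices that two of the $n$ families of
developable surfaces consist of planar pencils and that one plane focal curve
be nonsingular. Without a condition of this kind linearity can be lost
completely. For every $n\ge 6$ we construct a strictly hyperbolic linearly
degenerate system of Temple class whose congruence lies in no linear complex.
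\end{abstract}

\section{Introduction}

Consider a system of conservation laws
\begin{equation}
u^i_t=f^i(u)_x,\qquad i=1,\dots,n,\quad n\ge 3,
\label{cons}
\end{equation}
with $C^\infty$ fluxes. We assume that the Jacobian matrix $v=Df$ has real and
distinct eigenvalues $\lambda^i$. Its eigenvectors are denoted by $\xi_i$, and
$L_i$ is the derivative along $\xi_i$. Agafonov and Ferapontov \cite{AF96}
attached to (\ref{cons}) the congruence of lines
\begin{equation}
y^i=u^iy^0-f^i(u),\qquad i=1,\dots,n,
\label{congr}
\end{equation}
in $P^{n+1}$. Its Pl\"ucker coordinates are the $\binom{n+2}{2}$ functions
\begin{equation}
1,\qquad u^i,\qquad f^i,\qquad p^{ij}=u^if^j-u^jf^i\quad(i<j).
\label{pl}
\end{equation}
A nontrivial linear relation with constant coefficients among these functions
says that the congruence lies in a {\it linear complex}. If there are $n$
independent relations, the congruence is called {\it linear}.

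We call the $i$th characteristic family a {\bf T-family} if

(a) the integral curves of $\xi_i$ (the rarefaction curves) are straight
lines, which is Temple's condition \cite{Temple};

(b) $L_i\lambda^i=0$, that is, the family is linearly degenerate.

\noindent Geometrically, the corresponding developable surfaces of
(\ref{congr}) are planar pencils of lines. A {\bf T-system} is a system all of
whose families are T-families.

The main result of \cite{AF01} is that three-component T-systems have linear
congruences. Castelnuovo's work \cite{Cas} then reduces them to six normal
forms. For $n\ge4$ the picture is different. It was pointed out in \cite{AF01},
and worked out for $n=4$ by De Poi and Mezzetti \cite{DM08}, that Boillat's
equations of Monge--Amp\`ere type \cite{Boi} give T-systems with nonlinear
congruences. These examples still lie in $n-1$ linear complexes. Linearity is
known under additional assumptions, for instance for systems with a third-order
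Hamiltonian structure \cite{FPV}. See also \cite{AF05} for four-component
systems with harmonic characteristic speeds, and \cite{DM05} for a survey.

We show that linearity is nevertheless the generic behaviour for every $n$.
Suppose that the first family is a T-family, and fix a point $u_0$. On the
space $X$ spanned by $\xi_2,\dots,\xi_n$ at $u_0$ define operators $A$ and $J$ by
$$
A\xi_j=(\lambda^1-\lambda^j)\xi_j,\qquad J\xi_j\equiv L_j\xi_1 \pmod{\xi_1},
$$
and put
\begin{equation}
M(z)=z_0A+z_1I+z_2J,\qquad z=(z_0:z_1:z_2)\in{\mathbb C}P^2 .
\label{M}
\end{equation}
This matrix depends only on the 2-jet of $f$ at $u_0$. We call the curve
$\det M(z)=0$, of degree $n-1$, the {\it focal curve} at $u_0$. It lies in the
plane of the pencil through $u_0$ and carries the foci of the other families
(section 2).

\begin{theorem}\label{main}
Let the first family of (\ref{cons}) be a T-family. The congruence
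(\ref{congr}) is linear near $u_0$ in each of the following cases.

\medskip
\noindent{\bf I.} At least one more family is a T-family, and the focal curve
at $u_0$ is nonsingular.

\medskip
\noindent{\bf II.} The system is a T-system, and the matrix $M(z)$ at $u_0$
has corank at most one for all $z\in{\mathbb C}P^2$.

\medskip
\noindent In both cases (\ref{cons}) is a T-system near $u_0$. After an affine
change of $u$ and the addition of constants to $f$, its fluxes are determined by
\begin{equation}
f^k=\lambda^ku^k+\sum_{i<j}C^k_{ij}\,(u^if^j-u^jf^i),\qquad k=1,\dots,n,
\label{normal}
\end{equation}
where $\lambda^k$ and $C^k_{ij}$ are constants.
\end{theorem}

Every matrix $J$ occurs, and the focal curve is nonsingular for $J$ in a
nonempty Zariski open set. Thus a T-system with a generic 2-jet is determined
by that jet and has a linear congruence. Case I asks for (a) and (b) in two
families only, and one family would not suffice. For $n=3$, case II covers all
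nondiagonalizable T-systems, which gives a short proof of the linearity theorem
of \cite{AF01}. These points are verified in section 4.

The second theorem describes what happens when the hypothesis is dropped.

\begin{theorem}\label{sharp}
{\bf I.} For every $n\ge4$ there is a T-system whose congruence is not linear
near $u_0$, although $M(z)$ has corank greater than one at just one point of
${\mathbb C}P^2$.

\medskip
\noindent{\bf II.} For every $n\ge6$ there is a T-system whose congruence lies
in no linear complex.
\end{theorem}

{\bf Example.} With $j=1,2,3$ and subscripts taken modulo 3, the equations
\begin{equation}
\begin{array}{l}
(a_j)_t=(b_j)_x,\\[1mm]
(b_j+a_ja_{j+1}+b_ja_{j+2})_t=(j^2a_j+a_jb_{j+1}+b_jb_{j+2})_x
\end{array}
\label{six}
\end{equation}
form a six-component T-system near the origin. All 28 of its Pl\"ucker
coordinates are linearly independent.

\medskip

These results do not amount to a list of all T-systems. Those with a point of
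corank at least two on every focal curve are not classified here. Part II of
Theorem \ref{sharp} also says nothing about $n=4,5$. In particular, we have not
been able to decide whether the congruence of a five-component T-system must
lie in a linear complex.

\section{T-families and their focal curves}

For a vector $\omega$ of $\binom{n+2}{2}$ constants, let $\phi_\omega(u)$ be
the corresponding linear combination of the functions (\ref{pl}). We regard
$\omega$ as a linear complex.

\begin{lemma}\label{T}
The $i$th family is a T-family if and only if $D^2f(\xi_i,\xi_i)=0$. In that
case every $\phi_\omega$ is affine along the rarefaction lines of this family,
so that
\begin{equation}
D^2\phi_\omega(\xi_i,\xi_i)=0.
\label{phi}
\end{equation}
\end{lemma}
\noindent{\it Proof:} Differentiating $v\xi_i=\lambda^i\xi_i$ along $\xi_j$ gives
\begin{equation}
D^2f(\xi_j,\xi_i)=(L_j\lambda^i)\,\xi_i+(\lambda^i-v)L_j\xi_i .
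\label{diff}
\end{equation}
The two terms on the right lie in complementary subspaces. For $j=i$ they
vanish exactly when (b) and (a), respectively, hold. Along a rarefaction line
$(u,f)$ then runs through the points $(u+s\xi,\,f+s\lambda\xi)$ with $\xi$ and
$\lambda$ constant, and the terms in $s^2$ cancel in $p^{ij}$. Q.E.D.

\medskip

By (\ref{diff}) we also have
\begin{equation}
AJ\xi_j\equiv D^2f(\xi_1,\xi_j)\pmod{\xi_1},
\label{AJ}
\end{equation}
so $M$ is determined by the 2-jet of $f$. Rescaling the field $\xi_1$ only
rescales $J$.

Let the first family be a T-family. We use local coordinates
$(w,s)\in X\times{\mathbb R}$ in which its rarefaction lines are $w={\rm const}$:
\begin{equation}
u=u_0+w+s\,\xi_1(u_0+w),\qquad
f=f(u_0+w)+s\,(\lambda^1\xi_1)(u_0+w).
\label{coord}
\end{equation}
For $j\ge2$, let $w_j(s)\in X$ be the $w$-component of the vector $\xi_j$ at
the point $(0,s)$. Since $\partial_s$ is proportional to $\xi_1$, the vectors
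$w_2(s),\dots,w_n(s)$ form a basis of $X$.

For a tangent vector at $(0,s)$ with $w$-component $w$, formulas (\ref{coord}) give
$$
\lambda\,du-df\equiv\bigl[A+(\lambda-\lambda^1)(I+sJ)\bigr]w\pmod{\xi_1}.
$$
The left side vanishes on $\xi_j$ when $\lambda=\lambda^j(0,s)$. This has two
consequences. First,
\begin{equation}
A^{-1}(I+sJ)\,w_j(s)=\frac{w_j(s)}{\lambda^1-\lambda^j(0,s)},
\label{eig}
\end{equation}
and these $n-1$ eigenvalues are distinct. Second, the focal curve contains the points
\begin{equation}
z=\bigl(1:\lambda-\lambda^1:s(\lambda-\lambda^1)\bigr),\qquad
\lambda=\lambda^j(0,s).
\label{arc}
\end{equation}

To interpret this, prefix a homogenizing coordinate to $(y^0,y)$ and put
$$
P=(1,\lambda^1,\lambda^1u_0-f(u_0)),\qquad Q=(0,1,u_0),\qquad R=(0,0,\xi_1).
$$
The point $y^0=\lambda$ of the line $(0,s)$ of the congruence is
$P+(\lambda-\lambda^1)(Q+sR)$. Hence $z$ gives coordinates in the plane of the
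pencil with vertex $P$, and the points (\ref{arc}) are the remaining foci. For
linear congruences this curve appears in \cite{AF01}, \cite{DM05}.

\begin{proposition}\label{two}
Suppose that the first two families are T-families and that the polynomial
$\det M(z)$ at $u_0$ is irreducible. Then $D^2f(\xi_j,\xi_j)=0$ at $u_0$ for all $j$.
\end{proposition}
\noindent{\it Proof:} The functions (\ref{coord}) are affine in $s$. By the
chain rule, the restrictions of $v$ and $D^2f$ to the line $w=0$ are rational
in $s$ and regular near $s=0$. For a fixed $e\in{\mathbb R}^n$ put
$$
\eta={\rm adj}(\lambda-v)\,e,\qquad F(s,\lambda)=D^2f(\eta,\eta).
$$
The components of $F$ are polynomial in $\lambda$ and rational in $s$. Through
$\lambda=\lambda^1+z_1/z_0$ and $s=z_2/z_1$ they become rational functions on
${\mathbb C}P^2$, regular at the points (\ref{arc}) for small $s$.

When $\lambda=\lambda^j$, the matrix ${\rm adj}(\lambda-v)$ has image
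${\mathbb R}\xi_j$. By Lemma \ref{T}, $F$ vanishes on the arc (\ref{arc}) with
$j=2$. The focal curve is irreducible, so $F$ vanishes at every point of the
curve where it is regular. In particular $F(0,\lambda^j(u_0))=0$. It remains to
choose $e$ so that $\eta\ne0$ at this point. Q.E.D.

\medskip

Let $N(u)$ be the space of complexes $\omega$ for which $\phi_\omega$ has zero
2-jet at $u$.

\begin{proposition}\label{nf}
We always have $\dim N(u_0)\le n$. A linear congruence can be written in the
form (\ref{normal}) and is determined by the 2-jet of $f$ at $u_0$. Conversely,
equations (\ref{normal}) with distinct $\lambda^k$ and arbitrary $C^k_{ij}$
define a T-system near the origin. For this system
\begin{equation}
J\xi_j=\sum_{k\ge2}\frac{\lambda^j-\lambda^1}{\lambda^1-\lambda^k}\,C^k_{1j}\,\xi_k
\quad\mbox{at } u=0 .
\label{JC}
\end{equation}
\end{proposition}
\noindent{\it Proof:} Translations of $u$ and $f$, and a common linear change
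of both, preserve the span of (\ref{pl}). We may therefore assume $u_0=0$,
$f(0)=0$ and $v(0)=\Lambda={\rm diag}(\lambda^1,\dots,\lambda^n)$. Write
$$
\phi_\omega=\alpha+\sum\alpha_iu^i+\sum\beta_if^i+\sum_{i<j}\alpha_{ij}p^{ij}.
$$
If $\omega\in N(0)$, then $\alpha=0$ and $\alpha_i=-\lambda^i\beta_i$. If in
addition $\beta=0$, the quadratic terms give
$(\lambda^j-\lambda^i)\alpha_{ij}=0$, so $\omega=0$. Thus $\omega\mapsto\beta$
is injective on $N(0)$, and $\dim N(0)\le n$.

For a linear congruence this map is bijective, and $N(0)$ consists of the
relations among (\ref{pl}). The relations for which $\beta$ is a coordinate
vector are (\ref{normal}). They imply
$\partial_i\partial_jf^k(0)=(\lambda^j-\lambda^i)C^k_{ij}$ for $i<j$. This
recovers the constants from the 2-jet and, with (\ref{AJ}), gives (\ref{JC}).

The converse is known \cite{AF01}, and we recall the argument. Equations
(\ref{normal}) can be solved for $f$ near the origin. Take a point $(u,f)$ of
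the graph and an eigenvector $\xi$ of $v$ there, with eigenvalue $\lambda$. On
the tangent line $(u+s\xi,f+s\lambda\xi)$ the equations are affine in $s$ and
hold to first order at $s=0$. So a segment of this line lies in the graph, and
$D^2f(\xi,\xi)=0$. Q.E.D.

\section{Examples of nonlinear congruences}

This section contains the proof of Theorem \ref{sharp}.

\subsection{One point of corank two}

Put $m=n-1\ge3$ and fix distinct real numbers $\lambda^1,\dots,\lambda^n$.
We first choose a real $m\times m$ matrix $J$ of corank two such that $(0:0:1)$
is the only point at which $M(z)$ has corank greater than one.

A nonzero matrix $D=z_0A+z_1I$ has corank at most one. So we need only ensure
that $J+D$ has corank at most one for all such $D$. Complex matrices of corank
at least two form an irreducible variety $\Sigma$ of dimension $m^2-4$. Suppose
that $J,\,J+D\in\Sigma$, and choose 2-planes $K\subset\ker J$ and
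$K'\subset\ker(J+D)$. Then $K\cap K'\subset\ker D$, and $D$ determines $J$ on
$K+K'$. We count parameters for $D$, the pair $(K,K')$ and $J$, in this order.

If $K\cap K'=0$, there are at most $2+4(m-2)+m(m-4)=m^2-6$ parameters.

Otherwise $D$ is singular and $K\cap K'=\ker D$. There are then at most
$1+2(m-2)+m(m-3)=m^2-m-3$ parameters.

Both numbers are less than $m^2-4$. Real matrices of corank two are Zariski
dense in $\Sigma$, so the required $J$ exists.

Define $C^k_{1j}$ for $j,k\ge2$ by (\ref{JC}), and let all other $C^k_{ij}$ be
zero. The vectors $C_{ij}=(C^k_{ij})_k$ span the subspace
$A({\rm im}\,J)$, of codimension three in ${\mathbb R}^n$. Let $B$ be a
$3\times n$ matrix with this kernel. Since $n\ge4$, we can choose $\rho\neq0$
with $B\rho=0$. Define $f$ near the origin by
\begin{equation}
f=\Lambda u+\sum_{i<j}C_{ij}\,p^{ij}+\rho\,H,\qquad
H=\det(Bu,\;B\Lambda u,\;B\Lambda f).
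\label{cubic}
\end{equation}
The cubic $H$ is modelled on the $3\times3$ Hankel determinant in Boillat's
equations \cite{Boi}.

Equations (\ref{cubic}) imply $Bf=B\Lambda u$. Hence an eigenvector $\xi$ of
$v$ with eigenvalue $\lambda$ satisfies $B\Lambda\xi=\lambda B\xi$. Along the
line $(u+s\xi,f+s\lambda\xi)$, the three columns of $H$ change by
$s(B\xi,\lambda B\xi,\lambda^2B\xi)$. This matrix has rank at most one, so $H$
is affine in $s$. The last argument in the proof of Proposition \ref{nf} now
shows that (\ref{cubic}) defines a T-system.

This system has the same 2-jet at the origin as the system (\ref{normal}), and
hence the same matrix $M$. The cubic Taylor terms of the two fluxes differ by
$\rho\det(Bu,B\Lambda u,B\Lambda^2u)$. In this determinant the coefficient of
$u^iu^ju^k$ is the corresponding $3\times3$ minor of $B$ multiplied by the
Vandermonde determinant of $\lambda^i,\lambda^j,\lambda^k$. Since $B$ has rank
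three, the difference is nonzero. By Proposition \ref{nf} the congruence is not
linear. This proves part I.

\subsection{Six components and no linear complex}

We write a conservation law with density $u$ and flux $f$ as a column
$Y=(u,f)^T$, and include the constant laws $E_1=(1,0)^T$ and $E_2=(0,1)^T$. Up
to sign, the Pl\"ucker coordinates are the determinants $[Y,Y']$ of pairs of
these $n+2$ columns.

Call a curve in the space of dependent variables a {\it pencil of speed
$\lambda$} if it has a regular parameter in which all the laws are affine, with
derivatives proportional to $(1,\lambda)^T$. Its tangent $\xi$ is an
eigenvector of $v$ with $D^2f(\xi,\xi)=0$. By Lemma \ref{T}, a system with $n$
pencils of distinct real speeds through each point is a T-system.

The laws of system (\ref{six}) are
$$
Z_j=\begin{pmatrix}a_j\\ b_j\end{pmatrix},\qquad
W_j=\Lambda_jZ_j+a_jZ_{j+1}+b_jZ_{j+2},\qquad
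\Lambda_j=\begin{pmatrix}0&1\\ k_j&0\end{pmatrix},
$$
with $(k_1,k_2,k_3)=(1,4,9)$. Their densities are local coordinates near the
origin. We have $W_j=G_jZ_j$, where the matrix
$G_j=\Lambda_j+(Z_{j+1}\,|\,Z_{j+2})$ does not depend on $Z_j$. Near the
origin, $G_j$ has two eigenvectors $\eta=(1,\lambda)^T$ with $\lambda$ close to
$\pm j$.

Replace $Z_j$ by $Z_j+s\eta$ and keep the other two columns $Z_k$ fixed. Then
$W_j$ changes by $sG_j\eta$, and each other $W_k$ changes by $sa_k\eta$ or
$sb_k\eta$. So this curve is a pencil. We obtain six pencils of distinct speeds
through each point, and (\ref{six}) is a T-system.

\begin{proposition}\label{indep}
The 28 Pl\"ucker coordinates of (\ref{six}) and the function $h=a_1a_2a_3$ are
linearly independent.
\end{proposition}
\noindent{\it Proof:} A linear relation is a polynomial identity
$$
\begin{array}{l}
c+\varepsilon h+\sum_j\bigl(\alpha_j(Z_j)+\beta_j(W_j)+\kappa_j[Z_j,Z_{j+1}]
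+\gamma_j[W_j,W_{j+1}]\bigr)\\[1mm]
\qquad+\sum_j\bigl(r_j[Z_j,W_j]+q_j[Z_{j+1},W_j]-p_j[Z_{j+2},W_j]\bigr)=0,
\end{array}
$$
where $\alpha_j,\beta_j$ are linear forms on ${\mathbb R}^2$.

Put $Z_{j+2}=0$, so that also $W_{j+2}=0$. The only term of degree four is then
$\gamma_ja_jb_{j+1}[Z_{j+1},Z_j]$. Hence all $\gamma_j$ vanish. Next put
$Z_{j+1}=Z_{j+2}=0$. The constant term is $c$ and the quadratic term is
$r_j(k_ja_j^2-b_j^2)$. Hence $c=r_j=0$.

The cubic part of the identity is now
$$
\varepsilon a_1a_2a_3+\sum_j(p_ja_j+q_jb_j)[Z_{j+1},Z_{j+2}]=0 .
$$
Taking $Z_1=Z_2=Z_3$ gives $\varepsilon=0$. Taking $Z_j=Z_{j+1}$ then shows
that $p_j=p$ and $q_j=q$ do not depend on $j$.

The part which is bilinear in $Z_j$ and $Z_{j+1}$ reads
\begin{equation}
\begin{array}{l}
a_j\beta_j(Z_{j+1})+b_{j+1}\beta_{j+1}(Z_j)+\kappa_j[Z_j,Z_{j+1}]\\[1mm]
\qquad+\,q[Z_{j+1},\Lambda_jZ_j]-p[Z_j,\Lambda_{j+1}Z_{j+1}]=0 .
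\end{array}
\label{bil}
\end{equation}
Write $\beta_j(a,b)=g_ja+g'_jb$ and put $Z_j=Z_{j+1}=(a,b)^T$. The coefficients
of $a^2$, $ab$ and $b^2$ give
$$
g_j=pk_{j+1}-qk_j,\qquad g'_j+g_{j+1}=0,\qquad g'_{j+1}=q-p .
$$
Therefore $g_j=p-q$ and $p(k_{j+1}-1)=q(k_j-1)$ for all $j$. For $j=1,2$ this
says $3p=0$ and $8p=3q$. So $p=q=0$ and $\beta_j=0$. Now (\ref{bil}) gives
$\kappa_j=0$, and finally $\alpha_j=0$. Q.E.D.

\subsection{More than six components}

For $n=7$, adjoin to (\ref{six}) a new variable $r$ and the equation $r_t=h_x$.
The function $h$ is affine along each of the six pencils, and their speeds
$\lambda$ are nonzero. So they lift to pencils of the larger system by
$r=r_0+(h-h_0)/\lambda$. Varying $r$ alone gives a seventh pencil, of speed
zero. The result is a T-system.

The new Pl\"ucker coordinates are $r$, $h$ and $u^ih-f^ir$ for $i\le6$. In a
linear relation, the coefficient of $r$ is a combination of $1,f^1,\dots,f^6$,
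which are independent. Hence $r$ and $u^ih-f^ir$ do not occur in the relation.
What remains is trivial by Proposition \ref{indep}.

We now pass from $n$ to $n+2$. Take a T-system with independent Pl\"ucker
coordinates whose laws $Y^1,\dots,Y^n$ vanish at the origin. Choose $k>0$ so
that $\pm k$ are not among its speeds at the origin. Adjoin two variables $a,b$
and the laws
$$
Z=aE_1+bE_2,\qquad W=aF_1+bF_2,
$$
where $F_1=k^2E_2+Y^1$ and $F_2=E_1+Y^2$. These laws vanish at the origin, and
the $n+2$ densities are local coordinates there.

With $a,b$ fixed, the old pencils remain pencils. With the old variables fixed,
moving $Z$ along an eigenvector of the matrix $(F_1\,|\,F_2)$ gives two new
pencils, of speeds close to $\pm k$. So we again have a T-system.

Let $V$ be the span of $E_1,E_2,Y^1,\dots,Y^n$. By assumption the map
$S\wedge S'\mapsto[S,S']$ is injective on $\Lambda^2V$. Split a relation among
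the new Pl\"ucker coordinates by degree in $(a,b)$. The part of degree zero is
trivial by assumption. The part of degree two is trivial because
$[Z,W]\not\equiv0$. The part of degree one has the form $[S,Z]+[S',W]=0$ with
$S,S'\in V$, and so
$$
S\wedge E_i+S'\wedge F_i=0,\qquad i=1,2.
$$
Exterior multiplication by $E_i$ and by $F_i$ shows that $S$ and $S'$ lie in
${\rm span}(E_i,F_i)$ for both values of $i$. The columns $E_1,E_2,F_1,F_2$ are
independent in $V$, so $S=S'=0$.

Starting from $n=6$ and $n=7$, we obtain part II of Theorem \ref{sharp} for all
$n\ge6$. Q.E.D.

\section{Linear congruences}

As in \cite{AF01}, we prove linearity by showing that the second osculating
space of the Pl\"ucker image is stationary. There this is deduced from the
structure equations of a three-component system. Here it comes from counting
the complexes that osculate the congruence along a whole pencil.

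Call a form on $X$ {\it squarefree} in a basis if it has degree at most one in
each of the corresponding coordinates. Let $H_d$ be the space of pairs
$(k_0,k_1)$ of real forms of degree $d$ on $X$ such that, for all small $s$,
the form $k_0+sk_1$ is squarefree in the basis $w_2(s),\dots,w_n(s)$.

\begin{lemma}\label{count}
If $M(z)$ has corank at most one for all $z\in{\mathbb C}P^2$, then
$$
\dim H_2\le\binom{n-1}{2},\qquad H_3=0 .
$$
\end{lemma}
This is a statement of linear algebra, and it is proved in the Appendix.

\medskip

\noindent{\it Proof of Theorem \ref{main}, case II:} In the coordinates
(\ref{coord}), Lemma \ref{T} gives
$$
\phi_\omega=\phi_0(w)+s\,\phi_1(w).
$$
Require that $\phi_0$ and $\phi_1$ vanish at $w=0$ together with their first
derivatives. This imposes at most $2n$ linear conditions on $\omega$.

For such $\omega$, let $k_0,k_1$ be the quadratic Taylor terms of
$\phi_0,\phi_1$. At each point $(0,s)$ we have $d\phi_\omega=0$. Hence the
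quadratic term of $\phi_\omega$ there does not depend on the coordinates used,
and it equals $k_0+sk_1$. By (\ref{phi}) it vanishes on every $w_j(s)$, so
$(k_0,k_1)\in H_2$. By Lemma \ref{count}, the complexes for which also
$k_0=k_1=0$ form a space $N'$ with
$$
\dim N'\ge\binom{n+2}{2}-2n-\binom{n-1}{2}=n .
$$
Since $N'\subset N(u_0)$, Proposition \ref{nf} shows that $N(u_0)=N'$ and that
this space has dimension $n$.

Now let $\omega\in N'$, and let $k_0,k_1$ denote the cubic Taylor terms of
$\phi_0,\phi_1$. The 2-jet of $\phi_\omega$ vanishes at each point $(0,s)$. So
its cubic term there does not depend on the coordinates, and it equals
$k_0+sk_1$. Differentiating (\ref{phi}) at such a point in an arbitrary
direction gives
$$
D^3\phi_\omega(\xi_j,\xi_j,\cdot)=0 .
$$
This says that $k_0+sk_1$ is squarefree in the basis $w_j(s)$. Thus
$(k_0,k_1)\in H_3=0$, and the 3-jet of $\phi_\omega$ vanishes at $u_0$.

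The condition on $M$ is open, because ${\mathbb C}P^2$ is compact. Hence, for
every $u$ near $u_0$, the space $N(u)$ has dimension $n$ and its elements have
zero 3-jet at $u$. Being kernels of a smooth matrix of constant rank, the
spaces $N(u)$ form a smooth subbundle of the trivial bundle of complexes.

Let $\omega(u)$ be a smooth section of this subbundle. For every multi-index
$|\mu|\le2$ we have
$$
(\partial^\mu\phi_\omega)(u)\big|_{\omega=\omega(u)}=0 .
$$
Differentiate this identity with respect to $u^i$. The term in which the
derivative falls on the argument $u$ vanishes, since the 3-jet is zero. The
other term gives $\partial_i\omega(u)\in N(u)$. Therefore $N(u)$ does not depend
on $u$, and $\phi_\omega\equiv0$ near $u_0$ for every $\omega\in N(u_0)$. The
congruence is linear, and Proposition \ref{nf} gives (\ref{normal}).

\medskip

\noindent{\it Proof of Theorem \ref{main}, case I:} The focal curve remains
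nonsingular at all points near $u_0$. A nonsingular plane curve is irreducible.
By Proposition \ref{two} and Lemma \ref{T}, the system is a T-system near
$u_0$. At a point where $M(z)$ has corank at least two, all first derivatives
of $\det M$ vanish. So no such point exists, and case II applies. Q.E.D.

\medskip

\noindent{\bf Remark 1.} For a T-system on a connected domain the conclusion is
global. If $\phi_\omega$ vanishes on an open set, then by Lemma \ref{T} it
vanishes on all rarefaction lines meeting that set, and the union of these
lines is open. Any two points are joined by a finite chain of rarefaction
lines, so $\phi_\omega\equiv0$. Consequently, if the congruence of a T-system
is not linear, then every focal curve of every family has a singular point at
which $M$ has corank at least two.

\medskip

\noindent{\bf Remark 2.} The hypothesis of case I is generic for any given
speeds. By (\ref{JC}) every $J$ occurs, and nonsingularity is a Zariski open
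condition on $J$. If $J$ permutes $\xi_2,\dots,\xi_n$ cyclically, the focal
curve is
$$
\prod_{j\ge2}\bigl(z_1+(\lambda^1-\lambda^j)z_0\bigr)+(-1)^nz_2^{\,n-1}=0,
$$
which is nonsingular because the $\lambda^j$ are distinct.

\medskip

\noindent{\bf Remark 3.} One T-family is not enough in case I. Start from a
system (\ref{normal}) with a nonsingular focal curve. In (\ref{coord}), add to
$f$ a smooth function $g(w)$ whose germ at $w=0$ is nonzero but has zero Taylor
series. The first family remains a T-family, and the focal curve at $u_0$ is
unchanged. The new flux is not analytic, so its congruence is not linear.

\medskip

\noindent{\bf Remark 4.} Let $n=3$, and write $[L_i,L_j]=c^k_{ij}L_k$ and
$J\xi_j=J^k_j\xi_k$. The symmetry of (\ref{diff}) in $i,j$ gives
$$
J^k_j=\frac{\lambda^j-\lambda^k}{\lambda^j-\lambda^1}\,c^k_{j1},
\qquad \{j,k\}=\{2,3\}.
$$
Suppose that some $c^k_{ij}$ with distinct indices is nonzero at a point. After
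renumbering, $J$ is not diagonal there. Then the $2\times2$ matrix $M(z)$ is
never zero, and case II applies. Otherwise the system has three Riemann
invariants, and by \cite[Theorem 6]{AF01} its congruence consists of lines
meeting three planes. This recovers the linearity theorem
\cite[Theorem 8]{AF01}. Moreover, the focal conic is nonsingular exactly when
$c^2_{13}c^3_{12}\ne0$. Under this condition, case I shows that (a) and (b) for
the third family follow from (a) and (b) for the first two.

\section{Appendix}

\subsection{Forms attached to a cyclic operator}

An operator $G$ on a finite-dimensional complex vector space $X$ is {\it cyclic}
if $X\cong{\mathbb C}[t]/(\chi)$ with $G$ acting as multiplication by $t$.
Equivalently, all its eigenspaces are one-dimensional. Define
$$
\Phi_G:\Lambda^dX^*\to S^dX^*,\qquad
\Phi_G(c)(w)=c(w,Gw,\dots,G^{d-1}w).
$$
For $d=2$, the first assertion below is due to Taussky and Zassenhaus \cite{TZ}.

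\begin{lemma}\label{cyc}
If $G$ is cyclic, then $\Phi_G$ is injective. If $G$ has distinct eigenvalues,
the image of $\Phi_G$ is the space of forms that are squarefree in an eigenbasis.
\end{lemma}
\noindent{\it Proof:} Identify $\Lambda^d{\mathbb C}[t]$ with the alternating
polynomials in $t_1,\dots,t_d$. The element
$w\wedge tw\wedge\dots\wedge t^{d-1}w$ becomes
$$
w(t_1)\cdots w(t_d)\,\Delta(t_1,\dots,t_d),
$$
where $\Delta$ is the Vandermonde determinant. By polarization, the products
$w(t_1)\cdots w(t_d)$ span all symmetric polynomials. Every alternating
polynomial is $\Delta$ times a symmetric one. Hence the elements above span
$\Lambda^d{\mathbb C}[t]$, and their images span the quotient $\Lambda^dX$.
This proves injectivity.

In an eigenbasis with eigenvalues $g_i$ we have
$$
\Phi_G(c)(w)=\sum_{i_1<\dots<i_d}c_{i_1\dots i_d}\,
\Delta(g_{i_1},\dots,g_{i_d})\,w^{i_1}\cdots w^{i_d},
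$$
which proves the second assertion. Q.E.D.

\subsection{Proof of Lemma \ref{count}}

Complexify $X$. For $\zeta=(z_1,z_2)\in{\mathbb C}^2\setminus0$ put
$G(\zeta)=A^{-1}(z_1I+z_2J)$. Since $z_0I+G(\zeta)=A^{-1}M(z)$, the hypothesis
says that every $G(\zeta)$ is cyclic. By Lemma \ref{cyc}, $\Phi_{G(\zeta)}$ is
injective for all $\zeta\ne0$. Its matrix entries are homogeneous polynomials
in $\zeta$ of degree $\binom d2$.

Let $(k_0,k_1)\in H_d$ and put $k(\zeta)=z_1k_0+z_2k_1$. By (\ref{eig}) and
Lemma \ref{cyc}, $k(\zeta)$ lies in the image of $\Phi_{G(\zeta)}$ when
$\zeta=(1,s)$ with $s$ real and small. Membership in this image is expressed by
the vanishing of the minors of order $\binom{n-1}{d}+1$ of the augmented
matrix. These minors are homogeneous polynomials in $\zeta$, so they vanish
identically. Thus
$$
k(\zeta)=\Phi_{G(\zeta)}\bigl(c(\zeta)\bigr)
$$
for a unique $c(\zeta)\in\Lambda^dX^*$. By Cramer's rule, $c(\zeta)$ is
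holomorphic on ${\mathbb C}^2\setminus0$, and it is homogeneous of degree
$1-\binom d2$.

For $d=2$ the degree is zero. So $c$ is a holomorphic function on
${\mathbb C}P^1$, and hence a constant element of $\Lambda^2X^*$. This gives
$\dim H_2\le\binom{n-1}{2}$.

For $d=3$ the degree is $-2$. The components of $c$ are then holomorphic
sections of ${\cal O}(-2)$ on ${\mathbb C}P^1$, so they vanish. This gives
$H_3=0$. Q.E.D.

\end{document}
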